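\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\aav}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\diag}{\mathop{\rm diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Fermionic formulas: a short proof]
{A short proof of the fermionic formulas for $(k,3)$-admissible configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the fermionic formulas of Feigin, Jimbo, Miwa,
Mukhin and Takeyama for $(k,2)$- and $(k,3)$-admissible configurations.
The characters are determined by the difference equation which removes the
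first entry of a configuration. We verify this equation for the fermionic sums
by one shift of the summation variables and one telescoping sum.
The same computation, with powers of $q$ inserted, proves the second
fermionic formula for $(k,3)$-admissible configurations
for every bound on the first entry.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ and $r$ be positive integers. A $(k,r)$-admissible configuration is a
finitely supported sequence $(a_0,a_1,\ldots)$ of non-negative integers
in which any $r$ consecutive entries add up to at most $k$.
By a theorem of Primc \cite{P}, these sequences, subject to initial
conditions, label a monomial basis of a subspace $W(\Lambda)$ of a level-$k$
integrable $\widehat{\mathfrak{sl}}_r$-module. Their generating function
is therefore the character of $W(\Lambda)$.

For $r=2$ this function is the Andrews--Gordon sum \cite{A,FS}.
For $r=3$ and the initial condition $a_0\le b_0$, Feigin, Jimbo, Miwa, Mukhin
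and Takeyama \cite{FJMMT1} expressed it as a $2k$-fold fermionic sum.
This is their main result, and it is Theorem \ref{thm:main} below.
Their proof starts from Primc's theorem, filters a space of symmetric
polynomials, and identifies the graded pieces by means of vertex operators.
The same method gave them a $k$-fold sum when $b_0=[\frac{k+1}{2}]$.
In \cite{FJMMT2} they proved the $k$-fold formula for all $b_0$ by a bijection
with rigged partitions. The $2k$-fold formula was proved again by
Jerkovi\'c and Primc \cite{JP} with quasi-particle bases, and by
Jerkovi\'c \cite{J} with recurrences.
Here we derive all these formulas directly from the definition
of a configuration. The proofs use no outside results.

The mechanism can be seen at $k=1$. With $(t)_m=\prod_{j=1}^m(1-t^j)$, put
\[
\av{P(u,v)}=\sum_{M,N\ge0}
\frac{x^My^Nt^{M^2+MN+N^2-M-N}}{(t)_M(t)_N}\,P(t^M,t^N).
\]
There are three initial conditions, and the corresponding characters are
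$\av{1}$, $\av{u}$ and $\av{uv}$. The only non-obvious relation needed to
prove this is $\av{1-u}=x\av{u^2v}$. It is obtained by cancelling $1-t^M$
against the denominator and replacing $M$ by $M+1$.
At level $k$ there are variables $M_1,\ldots,M_k$, and we raise by one
those whose index lies in a subset $J$. We then sum over all $J$ of a given
size. The sums before and after the shift both telescope, and they
produce the two sides of the difference equation.

The closest earlier work is \cite{J}. Extending the method of Andrews \cite{A},
Jerkovi\'c inserts a polynomial, the `linear term', into the fermionic sum
for each initial condition, and checks a system of recurrences.
We adopt this strategy. Our polynomials $P_\bk$ are his linear terms in another
form, and the products $\hu_J$ and Lemma \ref{lem:tel} are also found in \cite{J}.
What is new is the verification, which in \cite{J} takes a series of
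technical lemmas. The recurrence there has five terms and removes $a_0$ and $a_1$
together, so that two families of summation variables are involved at once.
We use the three-term equation which removes $a_0$ alone, and we write the
linear term as a monomial times a monomer--dimer polynomial, whose mirror
symmetry is visible. Only one family of variables then moves, and the whole
verification amounts to collecting the terms of one finite sum in two ways
(Proposition \ref{prop:two}). This form of the argument also yields the
$k$-fold formula, which is not derived in \cite{J} or \cite{JP}.

The paper is arranged as follows. Section 2 contains the definitions and the
difference equation. In Section 3 we introduce the polynomials $P_\bk$.
In Section 4 we complete the proof of the $2k$-fold formula and read off
the case $r=2$. Section 5 treats the $k$-fold formula.
In Section 6 we comment on general initial conditions.

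\section{Preliminaries}

\subsection{Characters of admissible configurations}

Fix $k\ge1$. For $\mathbf{b}=(b_0,\ldots,b_{r-2})$ with
$0\le b_0\le\cdots\le b_{r-2}\le k$, let $C^{(k,r)}_{\mathbf{b}}$ be the set of
$(k,r)$-admissible configurations with $a_0+\cdots+a_i\le b_i$ for
$0\le i\le r-2$. Its character is
\[
\chi_{k,r;\mathbf{b}}(q,z)=\sum_{\mathbf{a}\in C^{(k,r)}_{\mathbf{b}}}
q^{\sum_j ja_j}z^{\sum_j a_j}.
\]
For $r=3$ we label the initial conditions by the triples
\[
\bk=(k_0,k_1,k_2)=(b_0,\ b_1-b_0,\ k-b_1)
\]
of non-negative integers with sum $k$. Any series or polynomial indexed by a
triple with $k_0=-1$ is understood to be zero.
We count even and odd positions separately:
\[
F_\bk(x,y)=\sum_{\mathbf{a}\in C^{(k,3)}_{\mathbf{b}}}\
\prod_{j\ge0}(t^jx)^{a_{2j}}(t^jy)^{a_{2j+1}}.
\]
Then
\begin{equation}\label{spec}
\chi_{k,3;\mathbf{b}}(q,z)=F_\bk(z,qz)\big|_{t=q^2},\qquad
\chi_{k,2;b_0}(q,z)=F_{b_0,k-b_0,0}(z,0)\big|_{t=q}.
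\end{equation}

\subsection{The difference equation}

The following is a two-variable form of the equation used in \cite{FJLMM}.

\begin{prop}\label{prop:rec}
The $F_\bk$ are the only family in $\Q((t))[[x,y]]$ such that
$F_{k,0,0}(0,0)=1$ and
\begin{equation}\label{rec}
F_{k_0,k_1,k_2}(x,y)-F_{k_0-1,k_1+1,k_2}(x,y)=x^{k_0}F_{k_1,k_2,k_0}(y,tx).
\end{equation}
\end{prop}

\begin{proof}
The left hand side counts the configurations with $a_0=k_0$.
For these, $(a_1,a_2,\ldots)$ is an arbitrary admissible configuration
with $a_1\le k_1$ and $a_1+a_2\le k_1+k_2$. This proves \eqref{rec}.

Suppose two solutions differ. Let $d$ be the lowest degree in $x,y$ at which
they do, and let $D_\bk$ be the components of degree $d$ of their difference.
By \eqref{rec}, $D_\bk=D_{0,k_0+k_1,k_2}$, and hence
$D_\bk(x,y)=D_{k_0+k_1,k_2,0}(y,tx)$. Using this twice we get
\[
D_\bk(x,y)=D_{k,0,0}(tx,ty)=t^dD_{k,0,0}(x,y).
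\]
If $d>0$, the case $\bk=(k,0,0)$ forces $D_{k,0,0}=0$. If $d=0$, the
normalization does. So all $D_\bk$ vanish, a contradiction.
\end{proof}

\section{Monomer--dimer polynomials}

\subsection{Definitions}

All intervals below are intervals of integers. We write $\delta(*)=1$ if $*$ holds
and $\delta(*)=0$ otherwise. Set $i'=k+1-i$ and $X'=\{i';\ i\in X\}$.

Take variables $u_1,\ldots,u_k,v_1,\ldots,v_k$, and put $u_{k+1}=1$.
Let $\iota$ be the involution $u_i\leftrightarrow v_{i'}$ $(1\le i\le k)$.
For a subset $J$ of an interval $T$, set $u_J=\prod_{j\in J}u_j$,
$v_J=\prod_{j\in J}v_j$ and
\[
\hu^{\,T}_J=\prod_{j\in J}\bigl(u_j-\delta(j-1\in T\setminus J)\,u_{j-1}\bigr).
\]
This does not depend on the right end of $T$, and we omit $T$ when its left end
is $1$. The ratios $\hu_J/u_J$ are familiar as the Pieri coefficients of
Macdonald polynomials at $t=0$ \cite[VI.6]{M}.

\begin{lem}\label{lem:tel}
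For $0\le a\le b\le k+1$ and $s\ge0$,
\[
\sum_{J\subset(a,b],\ |J|=s}\hu^{\,(a,b]}_J=\delta(a\le b-s)\,u_{(b-s,b]}.
\]
\end{lem}

\begin{proof}
We may assume $1\le s\le b-a$. Fix all elements of $J$ except the largest.
They form an arbitrary $(s-1)$-subset of $(a,b-1]$; let $p$ be its maximum,
with $p=a$ if $s=1$. The largest element of $J$ runs over $(p,b]$ and affects
only its own factor. These factors add up to
$u_{p+1}+(u_{p+2}-u_{p+1})+\cdots+(u_b-u_{b-1})=u_b$. Now use induction on $s$.
\end{proof}

For an interval $T\subset[1,k]$ define
\[
R_s(T)=\sum_{J\subset T,\ |J|=s}\hu^{\,T}_Jv_J.
\]
A {\it tile} is a monomer $\{j\}$, of weight $u_jv_j$, or a dimer $\{j-1,j\}$,
of weight $-u_{j-1}v_j$. A {\it packing} of $T$ is a set of disjoint tiles
contained in $T$, and its weight is the product of their weights.
Expanding $\hu^{\,T}_J$, we see that $R_s(T)$ is the total weight of the
packings of $T$ with $s$ tiles, $J$ being the set of right ends of the tiles.
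(This is Euler's rule for a continuant.)
Since $\iota$ sends the weight of a tile to the weight of its mirror image
under $i\mapsto i'$, we have
\begin{equation}\label{mirror}
\iota R_s(T)=R_s(T').
\end{equation}
Finally, set
\begin{equation}\label{defP}
P_\bk=u_{(n,k]}\,R_{k_2}([1,n]),\qquad n=k_0+k_2.
\end{equation}

\noindent{\it Example.}
For $k=2$ we have $P_{2,0,0}=1$, $P_{1,1,0}=u_2$, $P_{0,2,0}=u_1u_2$,
$P_{0,1,1}=u_1u_2v_1$, $P_{0,0,2}=u_1u_2v_1v_2$ and
$P_{1,0,1}=u_1v_1+u_2v_2-u_1v_2$.

\subsection{Two summations}

Let $\mathcal{D}_\bk$ be the set of decompositions
$[1,k]=J\sqcup K\sqcup L$ such that
\[
|J|=k_0,\qquad |K|=k_2,\qquad |L|=k_1,
\]
and every element of $K$ is smaller than every element of $L$.
Write $\bar J=[1,k+1]\setminus J$.

\begin{prop}\label{prop:two}
We have
\begin{align}
\sum_{\mathcal{D}_\bk}\hu_{\bar J}\,v_K&=P_{k_0,k_1,k_2}-P_{k_0-1,k_1+1,k_2},
\label{sum1}\\
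\sum_{\mathcal{D}_\bk}\hu_J\,v_Jv_K&=v_{[1,k_2]}\,R_{k_0}((k_2,k])
=\iota P_{k_1,k_2,k_0}.
\label{sum2}
\end{align}
\end{prop}

\begin{proof}
For \eqref{sum1}, fix $K$ and let $p=\max K$, with $p=0$ if $K$ is empty.
Then $\bar J=K\sqcup I$, where $I=L\cup\{k+1\}$ runs over the $(k_1+1)$-subsets
of $(p,k+1]$ which are not contained in $(p,k]$. We have
$\hu_{\bar J}=\hu_K\,\hu^{\,(p,k+1]}_I$. Lemma \ref{lem:tel}, applied to these
two intervals, gives
\begin{equation}\label{fixK}
\sum_{K\ {\rm fixed}}\hu_{\bar J}
=\hu_K\bigl(\delta(p\le n)\,u_{(n,k]}-\delta(p\le n-1)\,u_{(n-1,k]}\bigr).
\end{equation}
If $k_0=0$ the second term is absent, because $p\ge k_2=n$.
Multiplying by $v_K$ and summing over $K$, we obtain \eqref{sum1}.

For \eqref{sum2}, fix $L$, which may be any $k_1$-subset of $(k_2,k]$.
Let $p=\min L$, with $p=k+1$ if $L$ is empty.
Then $J=J_1\sqcup J_2$, where $J_2=[p,k]\setminus L$ is fixed and
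$J_1=[1,p)\setminus K$ runs over all subsets of $[1,p)$ of size $p-1-k_2$.
Since $p\notin J$, we have $\hu_J=\hu_{J_1}\hu^{\,[p,k]}_{J_2}$.
By Lemma \ref{lem:tel},
\begin{equation}\label{fixL}
\sum_{L\ {\rm fixed}}\hu_J=u_{(k_2,p)}\,\hu^{\,[p,k]}_{J_2}=\hu^{\,(k_2,k]}_H,
\qquad H=(k_2,k]\setminus L.
\end{equation}
Also $v_Jv_K=v_{[1,k_2]}v_H$. Summing over $L$ gives the first equality
in \eqref{sum2}. The second is \eqref{mirror}.
\end{proof}

\section{Fermionic formula}

\subsection{Shift of the summation variables}

For $M\in\Z^k$ put $M_{k+1}=0$, $|M|=\sum_iM_i$ and
\[
w_t(M)=\prod_{i=1}^k\frac1{(t)_{M_i-M_{i+1}}},
\]
where $1/(t)_m=0$ for $m<0$. Thus $w_t(M)=0$ unless $M_1\ge\cdots\ge M_k\ge0$.
For a Laurent polynomial $P$ in the $u_i$ and $v_i$, define
\begin{align*}
\av{P}&=\sum_{M,N\in\Z^k}x^{|M|}y^{|N|}\,t^{E(M,N)}\,w_t(M)\,w_t(N)\,P,\\
E(M,N)&=\sum_{i=1}^k\bigl(M_i^2-M_i+N_i^2-N_i+M_iN_{i'}\bigr),
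\end{align*}
where $P$ is evaluated at $u_i=t^{M_i}$, $v_i=t^{N_{i'}}$.
Exchanging $M$ and $N$ shows that
\begin{equation}\label{swap}
\av{P}(y,tx)=\av{u_{[1,k]}\,\iota P}(x,y).
\end{equation}

\begin{lem}\label{lem:shift}
If $J\subset[1,k]$ and $f$ does not involve the $u_j$ with $j\in J$, then
\[
\av{\hu_{\bar J}\,f}=x^{|J|}\av{u_{[1,k]}\,\hu_J\,v_J\,f}.
\]
\end{lem}

\begin{proof}
Let $e_J\in\Z^k$ be the indicator vector of $J$. With $i$ ranging over $[1,k]$,
\[
\frac{\hu_{\bar J}}{u_{\bar J}}
=\prod_{i\in J,\ i+1\notin J}\Bigl(1-\frac{u_i}{u_{i+1}}\Bigr),\qquad
\frac{\hu_J}{u_J}
=\prod_{i\notin J,\ i+1\in J}\Bigl(1-\frac{u_i}{u_{i+1}}\Bigr).
\]
Since $(1-t^m)/(t)_m=1/(t)_{m-1}$ for all $m\in\Z$, we have
\begin{equation}\label{wshift}
\Bigl(w_t\,\frac{\hu_{\bar J}}{u_{\bar J}}\Bigr)(M+e_J)
=\prod_{i=1}^k\frac1{(t)_{M_i-M_{i+1}-\delta(i\notin J,\ i+1\in J)}}
=\Bigl(w_t\,\frac{\hu_J}{u_J}\Bigr)(M).
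\end{equation}
Now replace $M$ by $M+e_J$ in $\av{\hu_{\bar J}f}$. This leaves $u_{\bar J}f$
unchanged and multiplies $x^{|M|}t^{E(M,N)}$ by $x^{|J|}u_J^2v_J$.
The lemma follows from \eqref{wshift} and $u_{\bar J}u_J=u_{[1,k]}$.
\end{proof}

\begin{prop}\label{prop:all}
$F_\bk=\av{P_\bk}$ for every $\bk$.
\end{prop}

\begin{proof}
By \eqref{sum1}, Lemma \ref{lem:shift}, \eqref{sum2} and \eqref{swap}, in this order,
\begin{align*}
\av{P_{k_0,k_1,k_2}}-\av{P_{k_0-1,k_1+1,k_2}}
&=\sum_{\mathcal{D}_\bk}\av{\hu_{\bar J}\,v_K}
=x^{k_0}\sum_{\mathcal{D}_\bk}\av{u_{[1,k]}\,\hu_J\,v_Jv_K}\\
&=x^{k_0}\av{u_{[1,k]}\,\iota P_{k_1,k_2,k_0}}
=x^{k_0}\av{P_{k_1,k_2,k_0}}(y,tx).
\end{align*}
The series $\av{P_{k,0,0}}=\av{1}$ has constant term $1$, so
Proposition \ref{prop:rec} applies.
\end{proof}

\subsection{The formulas for $\chi_{k,3}$ and $\chi_{k,2}$}

It remains to pass to the notation of \cite{FJMMT1}. Write $(s)_+=\max(s,0)$.
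Define $k\times k$ matrices and a vector of length $k$ by
\[
A^{(2)}_{ab}=2\min(a,b),\qquad B^{(3)}_{ab}=(a+b-k)_+,\qquad
(\mathbf{c}^{(2)}_{b_0})_a=(a-b_0)_+,
\]
and set
\[
A=\begin{pmatrix}A^{(2)}&B^{(3)}\\ B^{(3)}&A^{(2)}\end{pmatrix},\qquad
\mathbf{c}^{(3)}_{b_0}=(\mathbf{c}^{(2)}_{b_0},0,\ldots,0)\in\Z^{2k}.
\]
Put $m_{1,a}=M_a-M_{a+1}$, $m_{2,a}=N_a-N_{a+1}$ and
$\bm=(m_{1,1},\ldots,m_{1,k},m_{2,1},\ldots,m_{2,k})$.
Counting indices $i\in[1,k]$, we have
\begin{equation}\label{count}
\min(a,b)=\#\{i;\ i\le a,\ i\le b\},\qquad
(a+b-k)_+=\#\{i;\ i\le a,\ i'\le b\}.
\end{equation}
Therefore
\[
\bm\cdot A\bm-(\diag A)\cdot\bm=2E(M,N),\qquad
\mathbf{c}^{(3)}_{b_0}\cdot\bm=M_{b_0+1}+\cdots+M_k.
\]
Moreover $|M|=\sum_aam_{1,a}$ and $|N|=\sum_aam_{2,a}$.
Since $P_{b_0,k-b_0,0}=u_{b_0+1}\cdots u_k$, Proposition \ref{prop:all} and
\eqref{spec} give the following two theorems.

\begin{thm}[{\cite[Section 8]{FJMMT1}}]\label{thm:main}
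For $0\le b_0\le k$,
\[
\chi_{k,3;(b_0,k)}(q,z)=\sum_{\bm\in\Z_{\ge0}^{2k}}
\frac{q^{\bm\cdot A\bm-(\diag A)\cdot\bm+2\mathbf{c}^{(3)}_{b_0}\cdot\bm}}
{\prod_{a=1}^k(q^2)_{m_{1,a}}(q^2)_{m_{2,a}}}\;q^{l_2}z^{l_1+l_2},
\]
where $l_i=\sum_aam_{i,a}$ and $(q^2)_m=\prod_{j=1}^m(1-q^{2j})$.
\end{thm}

\begin{thm}[{\cite{A}, \cite[Section 7]{FJMMT1}}]
For $0\le b_0\le k$,
\[
\chi_{k,2;b_0}(q,z)=\sum_{\bm\in\Z_{\ge0}^{k}}
\frac{q^{\frac12(\bm\cdot A^{(2)}\bm-(\diag A^{(2)})\cdot\bm)
+\mathbf{c}^{(2)}_{b_0}\cdot\bm}}
{(q)_{m_1}\cdots(q)_{m_k}}\;z^{\sum_aam_a}.
\]
\end{thm}

\section{The $k$-fold fermionic formula for $\chi_{k,3}$}

Throughout this section we specialize $v_i=u_{i'}$.
The identities \eqref{fixK}, \eqref{fixL} and \eqref{wshift} are used
as they stand. Only the mirror symmetry needs a new argument.

\subsection{Mirror symmetry}

For $X,Y\subset[1,k]$ let
$\sigma(X,Y)=\#\{i;\ i<i',\ i\in X,\ i'\in Y\}$. Define
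\[
\widetilde R_s(T)=\sum_{J\subset T,\ |J|=s}
q^{-\sigma(T\setminus J,J)}\,\hu^{\,T}_Jv_J,
\]
and let $\widetilde P_\bk$ be given by \eqref{defP} with $\widetilde R$ in place of $R$.

\begin{lem}\label{lem:mirror}
If $T=[1,n]$ with $0\le n\le k$, then $\widetilde R_s(T)=\widetilde R_s(T')$.
\end{lem}

\begin{proof}
A tile and its mirror image now have the same weight.
For a packing of $T$, let $J^+$ and $J^-$ be the sets of right ends and of left
ends of its tiles. The packing enters $\widetilde R_s(T)$ with the factor
$q^{-\sigma^+}$, and its mirror image enters $\widetilde R_s(T')$ with the
factor $q^{-\sigma^-}$, where
\begin{align*}
\sigma^+&=\#\{i;\ i<i'\le n,\ i\notin J^+,\ i'\in J^+\},\\
\sigma^-&=\#\{i;\ i<i'\le n,\ i\in J^-,\ i'\notin J^-\}.
\end{align*}
It suffices to find an involution on packings which preserves the weight and the
number of tiles, and exchanges $\sigma^+$ and $\sigma^-$.

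Call an index $i$ with $i\le i'\le n$ {\it tied} if $\{i-1,i\}$ or $\{i',i'+1\}$
is a tile of the packing. In the first case $i\in J^+\setminus J^-$, and in the
second $i'\in J^-\setminus J^+$. So a tied index contributes to neither
$\sigma^+$ nor $\sigma^-$. If all such indices are tied, leave the packing
unchanged. Otherwise let $p$ be the smallest one which is not tied.
No tile crosses an end of $[p,p']$, and we replace each tile inside $[p,p']$ by
its mirror image. The indices below $p$ stay tied and $p$ stays untied, so this
is an involution. For $p\le i<i'$ it exchanges the two conditions
defining $\sigma^+$ and $\sigma^-$.
\end{proof}

\subsection{Fermionic formula}

Set $B=A^{(2)}+B^{(3)}$ and $m_a=M_a-M_{a+1}$. By \eqref{count},
\begin{align*}
\widetilde E(M)&:=\tfrac12\bigl(\bm\cdot B\bm-(\diag B)\cdot\bm\bigr)\\
&\phantom{:}=\sum_{i=1}^k(M_i^2-M_i)
+\frac12\sum_{i=1}^k\bigl(M_iM_{i'}-M_{\max(i,i')}\bigr).
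\end{align*}
Examining each pair $\{i,i'\}$ separately, we find
\begin{equation}\label{Eshift}
\widetilde E(M+e_J)-\widetilde E(M)
=\sum_{j\in J}(2M_j+M_{j'})-\sigma([1,k]\setminus J,J).
\end{equation}
Define
\[
\aav{P}=\sum_{M\in\Z^k}z^{|M|}q^{\widetilde E(M)}w_q(M)\,P,
\]
where $P$ is evaluated at $u_i=q^{M_i}$.

\begin{prop}\label{prop:fold}
$\chi_{k,3;\mathbf{b}}(q,z)=\aav{\widetilde P_\bk}$ for every $\mathbf{b}$.
\end{prop}

\begin{proof}
By \eqref{spec} and \eqref{rec}, the characters solve
\begin{equation}\label{rec1}
f_{k_0,k_1,k_2}(z)-f_{k_0-1,k_1+1,k_2}(z)=z^{k_0}f_{k_1,k_2,k_0}(qz),
\qquad f_{k,0,0}(0)=1.
\end{equation}
The solution in $\Q((q))[[z]]$ is unique by the argument of
Proposition \ref{prop:rec}, which now gives $D_\bk=q^{2d}D_{k,0,0}$.

Take $(J,K,L)\in\mathcal{D}_\bk$ and replace $M$ by $M+e_J$ in
$\aav{\hu_{\bar J}v_K}$. Compared with Lemma \ref{lem:shift} there are two
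extra factors. One is $q^{-\sigma(K,J)-\sigma(L,J)}$, from \eqref{Eshift}.
The other is $q^{|J\cap K'|}=q^{\sigma(J,K)+\sigma(K,J)}$, from $v_K=u_{K'}$. Hence
\begin{equation}\label{fshift}
q^{-\sigma(J,K)}\aav{\hu_{\bar J}\,v_K}
=z^{k_0}q^{-\sigma(L,J)}\aav{u_{[1,k]}\,\hu_J\,v_Jv_K}.
\end{equation}
Since $K$ lies to the left of $L$, we have $\sigma(L,K)=0$. It follows that
\[
\sigma(J,K)=\sigma([1,l]\setminus K,K)\quad(\max K\le l\le k),\qquad
\sigma(L,J)=\sigma(L,H),
\]
where $H=(k_2,k]\setminus L$. The first number depends only on $K$, and the
second only on $L$. We may therefore sum \eqref{fshift} over $\mathcal{D}_\bk$,
using \eqref{fixK} on the left and \eqref{fixL} on the right. The result is
\[
\aav{\widetilde P_{k_0,k_1,k_2}}-\aav{\widetilde P_{k_0-1,k_1+1,k_2}}
=z^{k_0}\aav{u_{[1,k]}\,v_{[1,k_2]}\,\widetilde R_{k_0}((k_2,k])}.
\]
By Lemma \ref{lem:mirror} and $v_{[1,k_2]}=u_{(k-k_2,k]}$, the right hand side is
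$z^{k_0}\aav{\widetilde P_{k_1,k_2,k_0}}(qz)$.
Since $\widetilde P_{k,0,0}=1$, the series $\aav{\widetilde P_\bk}$ solve \eqref{rec1}.
\end{proof}

As before, $\widetilde P_{b_0,k-b_0,0}=u_{b_0+1}\cdots u_k$. We obtain the formula
proved in \cite[Section 9]{FJMMT1} for $b_0=[\frac{k+1}{2}]$ and in
\cite{FJMMT2} in general.

\begin{thm}
For $0\le b_0\le k$,
\[
\chi_{k,3;(b_0,k)}(q,z)=\sum_{\bm\in\Z_{\ge0}^{k}}
\frac{q^{\frac12(\bm\cdot B\bm-(\diag B)\cdot\bm)+\mathbf{c}^{(2)}_{b_0}\cdot\bm}}
{(q)_{m_1}\cdots(q)_{m_k}}\;z^{\sum_aam_a},
\]
where $B_{ab}=2\min(a,b)+(a+b-k)_+$.
\end{thm}

\section{Discussion}

\subsection{}
Proposition \ref{prop:all} also covers the case $b_1<k$, which was left open in
\cite{FJMMT1} and for which character formulas were later given in
\cite{FJMMT2,J}. In that case $P_\bk$ can have many terms. However, the character is always a difference of at
most two ordinary fermionic sums. With $n=k_0+k_2$, $u_0=0$ and $u_{k+1}=1$,
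\[
x^{k_2}F_\bk(tx,y)
=\Bigl\langle u_{(k_2,k]}\,u_{(n,k]}\Bigl(1-\frac{u_{k_2}}{u_{n+1}}\Bigr)\Bigr\rangle.
\]
Indeed, Lemma \ref{lem:tel}, applied to $[1,n+1]$ and $[1,n]$, shows that the sum
of $\hu_{\bar J}$ over the $k_2$-subsets $J$ of $[1,n]$ equals
$u_{(k_2,k]}(1-u_{k_2}/u_{n+1})$. By Lemma \ref{lem:shift} with $f=u_{(n,k]}$,
the right hand side is then $x^{k_2}\av{u_{[1,k]}P_\bk}$.

\subsection{}
Our argument concerns generating functions. Primc's theorem is needed only to
interpret them as characters of $W(\Lambda)$, and the Gordon filtration of
\cite{FJMMT1} plays no role. An equation of the form \eqref{rec} holds for every
$r$, but we do not know a fermionic solution for $r\ge4$ and general $k$.

\end{document}
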